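\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Uniformly strictly nef divisors]
{Uniformly strictly nef real divisors on K-trivial fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{thm}{Theorem}[section]
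\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that an $\R$-divisor on a projective manifold of dimension at most four
with numerically trivial canonical class is ample as soon as its degrees on curves
have a positive lower bound. For $\Q$-divisors this hypothesis is strict nefness.
The result therefore extends the theorem of Liu and Matsumura on K-trivial fourfolds
from the rational points of the nef cone to the whole cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The subject of this paper is the following real form of the ampleness conjecture.

\begin{conj}[Real ampleness conjecture]\label{conj.real}
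On a projective manifold $X$ with $K_X\equiv0$, every uniformly strictly nef
$\R$-divisor is ample.
\end{conj}

We call an $\R$-Cartier divisor $L$ \emph{uniformly strictly nef} if
\[
\lambda(L):=\inf\{L\cdot\Gamma \mid \Gamma\text{ is a curve}\}>0 .
\]
A strictly nef $\Q$-divisor has this property, so Conjecture \ref{conj.real} contains the
usual ampleness conjecture \cite[Conjecture 1.1]{LM}. Strict nefness alone is too weak for
real classes. Indeed, let $S$ be a K3 surface with Picard lattice
$\langle4\rangle\oplus\langle-8\rangle$, and let $\ell$ span a boundary ray of its nef cone.
This ray is irrational, and $\mathrm{pr}_1^*\ell+\mathrm{pr}_2^*\ell$ is strictly nef but not ample on
$S\times S$.

By a \emph{Calabi--Yau manifold} we mean a simply connected projective manifold of
dimension $n\ge3$ with holonomy $\mathrm{SU}(n)$. Among the factors of the
Beauville--Bogomolov decomposition \cite{Be}, these carry the main difficulty
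(see Proposition \ref{prop.red}).

For $\Q$-divisors, many threefold cases were settled in \cite{Se,CCP,LS}, and Liu and
Matsumura \cite[Theorem 1.2]{LM} settled fourfolds with $K_X\sim0$ and $h^1(\cO_X)=0$.
The recent preprint \cite{O2} on generalised abundance gives the case of $\Q$-divisors in
every dimension. All these arguments work with the line bundles $\cO_X(mL)$, and they do not apply to
an irrational boundary point of the nef cone, which need not be a limit of rational boundary
points. On threefolds, real boundary classes have been studied through the cubic form
(see \cite{Wi,Li}). In general, Conjecture \ref{conj.real} would follow from
semiampleness together with Morrison's cone conjecture (Remark \ref{rem.cone}). To our
knowledge the latter is open for Calabi--Yau fourfolds. Our main result is the following.

\begin{thm}\label{thm.main}
Let $X$ be a projective manifold of dimension at most four with $K_X\equiv0$.
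An $\R$-divisor $L$ on $X$ is ample if and only if $\lambda(L)>0$.
\end{thm}

In particular, a class in $H^2(X,\R)$ on a Calabi--Yau fourfold is K\"ahler exactly when
its integrals over curves have a positive lower bound. The proof does not use
the abundance theorems of \cite{O1,O2}. Adding the semiampleness of nef line bundles on
hyperk\"ahler manifolds, proved in the preprint \cite{EM}, we obtain a statement in all dimensions.

\begin{cor}\label{cor.main}
Conjecture \ref{conj.real} holds for $X$ if every Calabi--Yau factor in its
Beauville--Bogomolov decomposition has dimension at most four.
\end{cor}

We do not prove Conjecture \ref{conj.real} for Calabi--Yau manifolds of dimension five or
more (see Remark \ref{rem.five}).

As in \cite{LM}, the proof has a non-vanishing part and an abundance part.
The condition $\kappa(L)\ge0$ needs a substitute. Write $\alpha\preceq\beta$ when $\beta-\alpha$ is
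pseudoeffective, and for a pseudoeffective class $B$ put
\[
\theta(B):=\sup\{c\ge0\mid cN\preceq B\text{ for some integral class }N\succeq0,\ N\ne0\}.
\]

\begin{thm}[Theorem \ref{thm.nv}]\label{thm.A}
Let $X$ be a Calabi--Yau manifold of dimension $n\in\{3,4\}$. There is a constant $C_X$ such that
\[
\lambda(L)\le C_X\bigl(\theta(L)+(L^n)^{1/n}\bigr)
\]
for every nef $\R$-divisor $L$. In particular, $\lambda(L)>0$ implies $\theta(L)>0$.
\end{thm}

If this failed, we could find polarizations of volume one for which all curves and
all nonzero pseudoeffective integral classes have very large degree. For such polarizations
we bound $c_2(X)$ from both sides, and we show that the N\'eron--Severi lattice has no short
vectors. The bounds on $c_2(X)$ control the covolume of the lattice. Minkowski's theorem
then produces a big integral class of bounded degree, which is a contradiction.

\begin{thm}[Theorem \ref{thm.ab}]\label{thm.B}
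Let $X$ be a Calabi--Yau manifold of dimension three or four.
If $\lambda(L)>0$ and $\theta(L)>0$, then $L$ is ample.
\end{thm}

Several ideas come from other work. The comparison of jets on $X$ with jets on a projective
bundle over $X\times X$ is due to \cite{O1,O2}, where it is done with Frobenius. A Wronskian
version appears in \cite{Su}. Proposition \ref{prop.two} is a form of this comparison for
vector bundles, which we apply to $\Omega_X$. Jet determinants along prime divisors are used
by Xu \cite{Xu}. Lemma \ref{lem.norm} is an infinitesimal relative of the successive minima
of \cite{AI}. The treatment of a prime divisor in Theorem \ref{thm.ab} follows \cite{Se} and
\cite[Section 3]{LM}.

We work over $\mathbb C$. The letter $C$ denotes a positive constant that may change from
line to line.

\section{Preliminaries}\label{sec2}

\subsection{Notation and known results}
A numerical class is \emph{integral} if it contains a Cartier divisor. We write $V^\nu$ for
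the normalization of $V$. The function $\lambda$ is homogeneous and superadditive on the nef
cone, and it does not decrease under pull-back by finite morphisms. The function $\theta$ is homogeneous and
monotone for $\preceq$, hence continuous on the big cone. Define $\theta_0\le\theta$ by allowing only
prime divisors $N$. For $A$ ample and $c>0$, only finitely many integral $N\succeq0$ satisfy
$cN\preceq B+A$. Hence
\begin{equation}\label{eq.usc}
\theta(B+tA)\to\theta(B),\qquad\theta_0(B+tA)\to\theta_0(B)\qquad(t\downarrow0).
\end{equation}

Let $H$ be a $\Q$-Cartier divisor on a normal projective variety of dimension $d$.
Let $w(H)$ be the supremum of the multiplicities, at a very general point, of effective
divisors $\Q$-linearly equivalent to $H$ (zero if there are none). Let $\e(H)$ be the supremum
of $k/m$ such that $|mH|$ separates $k$-jets at a general point. If $H$ is nef and big, then
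$\e(H)$ is the Seshadri constant at a very general point. Intersecting on the blow-up of
that point gives
\begin{equation}\label{eq.width}
w(H)\,\e(H)^{d-1}\le H^d .
\end{equation}
Slopes for a polarization $P$ are $\mu=c_1\cdot P^{d-1}/\rk$. We use the following results.

\begin{itemize}
\item[(F1)] If $P$ is an ample $\R$-divisor on a normal projective $d$-fold $Y$, every subsheaf
$\mathcal F\subset T_Y$ satisfies $c_1(\mathcal F)\cdot P^{d-1}\le2d^2P^d/\lambda(P)$. This is
bend and break (\cite{MM}, \cite{SB}, \cite[Corollary 2.28]{Sp}) for the maximal destabilizing
subsheaf, which is a foliation when its slope is positive.

\item[(F2)] Let $V$ be an lc center of a projective pair $(Z,\Delta)$, where $\Delta\ge0$ and the pair is
only assumed lc at the generic point of $V$. Then $(K_Z+\Delta)|_{V^\nu}-K_{V^\nu}$ is $\R$-linearly
equivalent to an effective divisor plus the push-forward of a nef divisor from a
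birational model \cite[Theorem 1.1]{FH}.

\item[(F3)] Let $H$ be a nef and big $\Q$-divisor on a $d$-fold. If $H^{\dim V}\cdot V\ge\sigma^{\dim V}$
for all subvarieties $V$ through a very general point, then $\e(H)\ge\sigma/d$
\cite[Theorem 3.1]{EKL}.

\item[(F4)] There is $m_n$ such that $|m_nN|$ is birational for every big Cartier divisor $N$ on a
projective $n$-dimensional manifold with $K\equiv0$ \cite[Corollary 1.4]{Bi}. Intersecting $n-1$ general
members of its mobile part on a resolution gives $\lambda(P)\le\vol(P+m_nN)$ for nef $P$.

\item[(F5)] Let $X$ be Calabi--Yau. Let $\mathcal T$ be the bundle on $X^r$ associated with
the tangent bundles and a representation of $\mathrm{SL}_n^{\,r}$, and let $N$ be a line bundle. If
$H^0(\mathcal T\otimes N)\ne0$, then $N$ is pseudoeffective \cite[Theorem 1.2]{CP}. Sections of
$\mathcal T$ come from invariant vectors, by Bochner's principle \cite{Be}.

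\item[(F6)] Let $P$ be an ample $\Q$-divisor on a normal projective $d$-fold. Let $\cV_m$ be torsion-free
sheaves, of rank at most polynomial in $m$, with $\mu_{\max}(\cV_m)\le am$ and $a\ge0$. Then
\[
h^0(\cV_m)\le\rk\cV_m\cdot\Bigl(\frac{(am)^d}{d!\,(P^d)^{d-1}}+o(m^d)\Bigr),
\]
uniformly for bounded $a$ \cite[Theorem 3.3]{La}.
\end{itemize}

We also recall the gap argument of \cite{EKL}.

\begin{lem}\label{lem.gap}
Let $H$ be an ample $\Q$-divisor on a normal projective Gorenstein $d$-fold $Z$. Let $s\in\Q$ satisfy
$\e(H)<s$ and $(ds)^d<H^d$. Through a very general point there is a subvariety $V$ with
$0<\dim V<d$ and $s^{\codim V}H^{\dim V}\cdot V\le H^d$, which is an lc center of a pair
$(Z,\Delta)$ with $\Delta\equiv cH$ and $c\le d/s$.
\end{lem}

\begin{proof}
Fix a very general $z$ and a large divisible $m$. For $1\le j\le d$, the sections of $mH$
vanishing to order $jsm$ at $z$ form a nonzero space $U_j$. Their base loci increase with $j$,
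and the first contains a curve through $z$. So two consecutive base loci, those of $U_j$ and $U_{j+1}$, have
a common component $V\ni z$ of positive dimension. By differentiation in $z$
\cite[Proposition 2.3]{EKL}, all members of $U_{j+1}$ vanish to order $sm$ along $V$.
B\'ezout's inequality gives the degree bound. For $\Delta$, take an average of many general
members of $U_{j+1}$, multiplied by its lc threshold at the generic point of $V$.
\end{proof}

\subsection{Surfaces}
Let $S$ be a normal projective surface whose minimal resolution $\tilde S$ has $K_{\tilde S}\equiv0$.
For $P$ nef on $S$ and an integral class $M\ne0$ on $\tilde S$ with $M^2\ge0$, we have
\begin{equation}\label{eq.six}
\lambda(P)\le6\,|M\cdot P| .
\end{equation}
Indeed, $\tilde S$ has an \'etale cover of degree at most six which is K3 or abelian. There,
one of $\pm M$ is the class of an effective integral divisor. Its square is nonnegative, so it
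is not exceptional over $S$.

\begin{lem}\label{lem.surf}
Let $P_i$ be ample $\R$-divisors on normal projective surfaces $S_i$. Suppose that
$\lambda(P_i)\to\infty$, and that $P_i^2$ and $K_{S_i}\cdot P_i$ are bounded above.
Then $K_{\tilde S_i}\equiv0$ for $i\gg0$. If moreover $M_i$ are Cartier divisors with $P_i\pm q_iM_i$ nef
and $q_i\to\infty$, then $M_i\equiv0$ for $i\gg0$.
\end{lem}

\begin{proof}
We drop the index and put $K=K_{\tilde S}$. By the cone theorem, $K+3P/\lambda(P)$ is nef.
Thus $K\cdot P\ge-o(1)$ and $K^2\ge-o(1)$, and so $K^2\ge0$ for large $i$.
If $\kappa(\tilde S)\ge0$, then $|12K|\ne\emptyset$. Otherwise $\tilde S$ is rational or
geometrically ruled over an elliptic curve, and $-2K$ is the class of an effective integral divisor.
In both cases the effective divisor has bounded $P$-degree, so it is exceptional over $S$.
Since $K^2\ge0$, it is zero.

For the last claim, nefness gives $|M^2|\le P^2/q^2$ and $|M\cdot P|\le P^2/q$.
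Hence $M^2=0$ for large $i$, and \eqref{eq.six} forces $M\equiv0$.
\end{proof}

\begin{lem}\label{lem.surf2}
Let $L$ be a uniformly strictly nef $\R$-divisor on a normal projective surface $S$.
If $K_S\cdot L\le0$, then $L^2>0$.
\end{lem}

\begin{proof}
Suppose that $L^2=0$. Lemma \ref{lem.surf} for $P_i=iL+A/i$, with $A$ ample, gives $K_{\tilde S}\equiv0$.
Let $U\subset N^1(\tilde S)_\R$ be the smallest rational subspace containing $L$. By \eqref{eq.six}, $U\ne\R L$.
If $U\subset L^\perp$, the Hodge index theorem shows that $\R L$ is the radical of $U$, hence rational.
So $U\not\subset L^\perp$, and the open cone $\{v\in U\mid v^2>0,\ v\cdot L>0\}$ is nonempty. By Kronecker's
theorem there are integral classes $M=kL+v$ with $k\ge0$ and $v$ arbitrarily small in this
cone. They contradict \eqref{eq.six}.
\end{proof}

\subsection{From pseudoeffective classes to nef classes}
In this subsection, $X$ is a projective manifold of dimension $n$ with $K_X\equiv0$.

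\begin{lem}\label{lem.cone}
If $\lambda(L)>0$ and $B\succeq0$, then $B+CL$ is nef for some $C$. In particular, $L$ is ample if it is big.
Also, if $0\preceq M\preceq C'L$, then $L\pm\delta M$ are nef for some $\delta>0$.
\end{lem}

\begin{proof}
Take $A$ ample and effective divisors $\Delta_t\equiv B+tA$ for $0<t\le1$. Their multiplicities are bounded,
so $(X,c\Delta_t)$ is klt for some $c>0$ independent of $t$. By the cone theorem,
$c\Delta_t+2nL/\lambda(L)$ is nef. Let $t\to0$. For the other claims take $B=L-\eta A$ with $\eta$ small, $B=M$ and $B=C'L-M$.
\end{proof}

\begin{lem}\label{lem.mult}
Let $P$ be ample with $\theta_0(P)\le\lambda(P)$, and let $\Theta\equiv P$ be effective. If $\Sigma\subset X$ has
codimension two and $a=\mult_\Sigma\Theta$, then
\[
a\,(a-\theta_0(P))\,P^{n-2}\cdot\Sigma\le2n^2P^n .
\]
\end{lem}

\begin{proof}
Write $\Theta=\sum a_jD_j$, $m_j=\mult_\Sigma D_j$ and $u=P^{n-2}\cdot\Sigma$. On a general
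complete intersection surface, local intersection numbers and the genus formula give
\[
D_j\cdot D_k\cdot P^{n-2}\ge m_jm_ku\quad(j\ne k),\qquad
(D_j^2-K_{D_j^\nu})\cdot P^{n-2}\ge m_j(m_j-1)u .
\]
This holds for rational $P$, and hence for real $P$. By (F1),
$-K_{D_j^\nu}\cdot P^{n-2}\le2(n-1)^2P^{n-1}\cdot D_j/\lambda(P)$.
Now expand $P^n=\Theta^2\cdot P^{n-2}$ and use $a_j\le\theta_0(P)$.
\end{proof}

\begin{lem}\label{lem.wall}
Let $n\in\{3,4\}$. Let $Q_i$ be ample classes with $\lambda(Q_i)\to\infty$ and with $\theta_0(Q_i)$ and $Q_i^n$
bounded. Suppose that $0\preceq B_i\preceq CQ_i$. For each $\eta>0$, the class $B_i+\eta Q_i$ is ample for $i\gg0$.
\end{lem}

\begin{proof}
Since $\eta$ is arbitrary, it suffices to prove nefness. Suppose that it fails along a subsequence, and drop the index.
Choose an effective $\Q$-divisor $\Delta$ such that $B+\frac\eta2Q-\Delta$ is ample.
An extremal ray on which $B+\eta Q$ is negative is $\Delta$-negative, so it has a birational
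contraction $\varphi$. Every contracted curve $\Gamma$ satisfies $-\Delta\cdot\Gamma\ge\eta\lambda(Q)/2$.
Let $\Sigma$ be a component of maximal dimension of the exceptional locus. It is uniruled.
If $n=4$ then $\dim\Sigma\ge2$, because rational curves on $X$ move in families of dimension at least $n-3$.

We claim that $\mult_\Sigma\Delta\to\infty$. If $k\Delta$ is Cartier and $A$ is sufficiently ample, the base locus of
$|k\Delta+\varphi^*A|$ is the exceptional locus. Let $k\Delta'$ be an average of many general members, and let $c$ be the lc
threshold of $\Delta'$ at the generic point of $\Sigma$. Then $\Sigma$ is an lc center of $(X,c\Delta')$. Let $F$
be a component of a general fiber of $\Sigma^\nu\to\varphi(\Sigma)$. The class $H=-c\Delta|_F$ is ample, and (F2) gives
$-K_F\cdot H^{\dim F-1}\ge H^{\dim F}$. By (F1), $c\eta\lambda(Q)/2\le\lambda(H)\le2n^2$.
The claim follows from $\mult_\Sigma\Delta\ge\mult_\Sigma\Delta'\ge1/c$.

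As $\Delta\preceq CQ$, there are effective $\Theta\equiv Q$ with $\mult_\Sigma\Theta\to\infty$. Since $\theta_0(Q)$ is bounded,
$\Sigma$ is not a divisor, so it has codimension two. Lemma \ref{lem.mult} gives $Q^{n-2}\cdot\Sigma\to0$.
This is absurd for $n=3$. For $n=4$, the surface $\Sigma$ is an lc center of $(X,c'\Theta)$ with $c'\to0$, because
the coefficients of $\Theta$ are bounded. By (F2) and Lemma \ref{lem.surf}, $\Sigma$ has Kodaira dimension zero.
This contradicts its uniruledness.
\end{proof}

\subsection{Wronskians}
Let $U$ be a space of sections of a line bundle $\Lambda$ on a smooth $d$-fold $Z$ which maps isomorphically onto the
$k$-jets at a general point. Put $h=\dim U=\binom{d+k}d$. The Wronskian $\Wr=\det(\partial^\alpha u_i)_{|\alpha|\le k}$ is a
nonzero section of $h\Lambda+\frac{hk}{d+1}K_Z$. A basis adapted to the order of vanishing along a subvariety $V$ gives
\begin{equation}\label{eq.wr}
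\ord_V\Wr\ \ge\ \sum_{j\ge1}\dim\{u\in U\mid\ord_Vu\ge j\}-\sum_{|\alpha|\le k}|\alpha| .
\end{equation}

\begin{nota}\label{nota}
Let $X$ be a normal projective Gorenstein $n$-fold, $P$ an ample $\Q$-divisor with $1\le P^n\le2$, and $\cE$ a semistable
vector bundle of rank $e$. A subscript $j$ denotes pull-back from the $j$-th factor of $X^r$. For $r\in\{1,2\}$, let
$\cW=\bigoplus_{j\le r}\cE_j$, and let $\pi\colon Z_r=\PP(\cW)\to X^r$ be the bundle of quotient lines, with tautological class $\zeta$.
For $q\in\Q$ we put
\[
\Pi=\sum_{j\le r}P_j,\qquad H_q=\Pi+q\zeta,\qquad s_r(q)=q^{(re-1)/\dim Z_r}\quad(q>0).
\]
Since $\dim Z_r=r(n+e)-1$, we have $s_1(q)=o(s_2(q))$ and $s_2(q)=o(q)$ as $q\to\infty$.
\end{nota}

\begin{prop}\label{prop.two}
There is an integer $C_1=C_1(n,e)\ge2$ with the following property. Let $q\ge1$ satisfy $q|\mu(\cE)|\le1$ and
$q\mu_{\max}(\Omega_X)\le1$. Let $w_0\in\Q$ satisfy $s_1(q)\le w_0\le q/(3C_1)$. Suppose that
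$w(H_a+bK_{Z_1})\le w_0$ on $Z_1$ for all rational $a,b\in[0,q]$. Then $\e(H_q)\le C_1w_0$ on $Z_2$.
\end{prop}

\begin{proof}
Suppose not. Then $|mH_q|$ separates $k$-jets at a general point, where $m$ is large and divisible and $k=C_1w_0m$.
Put $d=\dim Z_1$, so that $\dim Z_2=2d+1$. By normality we may work over the smooth locus of $X$.
The complement $Z^\circ$ of $\PP(\cE_1)\cup\PP(\cE_2)$ is a $\mathbb G_m$-torsor over $Z_1\times Z_1$. The weight spaces of
$H^0(Z_2,mH_q)$ are $H^0(Z_1,mH_a)\otimes H^0(Z_1,mH_{q-a})$ with $0\le a\le q$. Choose $U$ as above, spanned by weight vectors.

Let $V\simeq Z_1$ be the diagonal $\PP(\cE)\subset\PP(\cE\oplus\cE)$ over the diagonal of $X^2$. It lies in $Z^\circ$ over the diagonal of
$Z_1\times Z_1$. Its conormal bundle is an extension of $\pi^*\cE(-\zeta)$ by $\pi^*\Omega_X$. The number of conditions
for vanishing to order $3k$ along $V$ is therefore at most
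\[
\sum_{i+j<3k}h^0\bigl(S^i\Omega_X\otimes S^j\cE\otimes S^{qm-j}\cE\otimes\cO(2mP)\bigr)\le Ck^{d+1}(s_1(q)m)^d .
\]
Here we used (F6) for the reflexive extensions, whose maximal slopes are at most $6m$.
Since $h\ge k^{2d+1}/(2d+1)!$, this number is at most $h/3$ when $C_1$ is large. By \eqref{eq.wr}, $\ord_V\Wr\ge hk$.

In the frame $dt/t$ along the torsor, $\Wr$ is a weight vector. It thus descends to a section of
\[
hm(H_a+bK_{Z_1})\boxtimes hm(H_{q-a}+bK_{Z_1}),\qquad b=\frac{k}{(2d+2)m},
\]
for some $a\in[0,q]$. This section vanishes to order $hk$ along the diagonal. Restricting it to a very general slice
gives $w(H_a+bK_{Z_1})\ge k/m>w_0$, a contradiction.
\end{proof}

\subsection{Abelian varieties and hyperk\"ahler manifolds}

\begin{prop}\label{prop.red}
Conjecture \ref{conj.real} holds for abelian varieties, K3 surfaces and hyperk\"ahler fourfolds.
By \cite{EM}, it also holds for all projective hyperk\"ahler manifolds.
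\end{prop}

\begin{proof}
Suppose that $\lambda(L)>0$ and that $L$ is not ample. By Lemma \ref{lem.cone} it is not big. Fix an ample Cartier divisor $A$.

Let $X$ be abelian. The $A$-orthogonal projector $p\ne0$ onto the kernel of the Hermitian form of $L$ is a real polynomial in
$\phi_A^{-1}\phi_L$. So it lies in $\mathrm{End}(X)_\R$, and $p^*L=0$. Let $\Gamma$ be a complete intersection curve. The quadratic form
$f\mapsto f^*L\cdot\Gamma$ on $\mathrm{End}(X)_\R$ is semipositive and degenerate. By Minkowski's theorem it takes arbitrarily small
values on nonzero endomorphisms $f$. The curves $f(\Gamma)$ show that $\lambda(L)=0$, a contradiction.

K3 surfaces are covered by Lemma \ref{lem.surf2}. Let $X$ be hyperk\"ahler. If the ray of $L$ is rational, we apply \cite[Theorem 1.2]{LM} in
dimension four and \cite{EM} in general. Otherwise, consider the hyperbolic space given by the Beauville--Bogomolov form on $N^1(X)_\R$.
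Its quotient by the integral orthogonal group has finite volume, and the cusps come from rational isotropic rays. So the geodesic
from $A$ to $L$ returns to a compact part of the quotient at arbitrarily large times. We obtain classes $P_i=k_iL+t_iA$ of constant volume, with $k_i\to\infty$,
and integral classes $N_i$ such that $N_i$ and $CP_i-N_i$ lie in the positive cone. That cone consists of big classes \cite{Hu}.
By (F4), $k_i\lambda(L)\le\lambda(P_i)$ is bounded, a contradiction.
\end{proof}

\section{Abundance for uniformly strictly nef divisors}\label{sec3}

This section proves Theorem \ref{thm.B}. We begin with threefolds. We allow singularities, because the result will be applied to a
divisor in a fourfold. Call a Cartier divisor $M$ \emph{small} with respect to $L$ if $L\pm\delta M$ are nef for some $\delta>0$.

\begin{prop}\label{prop.three}
Let $Y$ be a projective threefold with canonical Gorenstein singularities. Let $L$ be an $\R$-Cartier divisor with $\lambda(L)>0$ and $L^3=0$.
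\begin{itemize}
\item[(1)] If $K_Y$ is small, then $K_Y\equiv0$.
\item[(2)] If $Y$ is a Calabi--Yau manifold, then every small divisor is numerically trivial.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $M\not\equiv0$ is small, where $M=K_Y$ in case (1). All triple products of $L$ and $M$ vanish.

We first arrange that $L\cdot M\equiv cL^2$ with $c\ne0$ on a resolution of $Y$. This is clear if $M$ is proportional to $L$.
Otherwise $L^2\not\equiv0$, by the Hodge index theorem for the nef classes $L\pm\delta M$. The form $(x,y)\mapsto L\cdot x\cdot y$ has one
positive eigenvalue, the span of $L$ and $M$ is isotropic, and $L$ is not in the radical. Hence $M-cL$ is in the radical for some $c$.
If $c=0$, then $M^2\not\equiv0$ by the Hodge index theorem. We then replace $L$ by $L+\delta M/2$, whose product with $M$ is nonzero.
This preserves the hypotheses.

Choose ample $\Q$-divisors $P=P^{(i)}$ with $1\le P^3\le2$ and $P-iL$ ample. Then $\lambda(P)\to\infty$, and $P\pm q_iM$ and $P\pm q_iK_Y$ are nef for some $q_i\to\infty$.

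\smallskip
\emph{Step 1. The least $P$-degree of a surface in $Y$ tends to infinity.}
Suppose that $P^2\cdot S$ is bounded for surfaces $S=S_i$ along a subsequence. Adjunction and the Hodge index theorem on a small $\Q$-factorialization give
\[
K_{S^\nu}\cdot P\le(K_Y+S)\cdot S\cdot P\le P^2\cdot S+(P^2\cdot S)^2 .
\]
By Lemma \ref{lem.surf}, $K_{S^\nu}\equiv0$ and $M|_S\equiv0$ for large $i$. Then $L^2\cdot S=c^{-1}L\cdot M\cdot S=0$, against Lemma \ref{lem.surf2}.

\smallskip
\emph{Step 2. A subvariety of bounded degree.}
For large $i$, all subvarieties of $Y$ have $P$-degree at least one. So $\e(P)\ge1/3$ and $w(P)\le18$, by (F3) and \eqref{eq.width}.
Also $\mu_{\max}(\Omega_Y)\le o(1)$, by (F1) and $K_Y\cdot P^2\to0$.

Use Notation \ref{nota} for $Y$ and $\cE=\cO_Y(M)$. Fix $q$ and take $i$ large.
On the sevenfold $Z=Z_2$, the class $H=H_q$ is ample, $2H-\Pi$ is nef, and $q/C\le H^7\le Cq$. Moreover $w(P+aM+bK_Y)\le w(3P)$ for $a,b\in[0,q]$.
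Proposition \ref{prop.two} gives $\e(H)\le C$ for large $q$, with $C$ independent of $q$ and $i$. Apply Lemma \ref{lem.gap} with $s$ a small
constant multiple of $q^{1/7}$. We get a subvariety $V$ of dimension $k\in[1,6]$ through a very general point, with $H^k\cdot V\le Cq^{6/7}$.
It is an lc center of some $\Delta\equiv c'H$ with $c'\le1$.

Let $V'=\pi(V)\subset Y^2$. For either projection $V'\to Y$, the $\Pi$-degree of $V'$ is at least the product of the $P$-degrees of the image and of
a general fiber. In particular it is at least one. If $V=\pi^{-1}(V')$, then $H^k\cdot V\ge2^{1-k}q$. We fix $q$ so large that this is impossible.
Thus $V\to V'$ is generically finite, and the degree of $V'$ is bounded as $i\to\infty$. By Step 1 and $\lambda(P)\to\infty$, the images and the general fibers
of the two projections have dimension zero or three. Two cases remain.

\smallskip
\emph{Case 1. $V'$ is $Y^2$ or a fiber of a projection.}
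Let $E_1,E_2\subset Z$ be the two coordinate sections, numbered so that $E_j\sim\zeta-M_j$. The classes $H-qE_j$ are nef, so the effective divisors
$\pi_*(E_j\cdot V)$ on $V'$ have bounded degree. By Step 1, they restrict to zero on a general slice $Y\subset V'$.
Their difference restricts to a nonzero multiple of $M$. Hence $M\equiv0$, a contradiction.

\smallskip
\emph{Case 2. Both projections $V'\to Y$ are generically finite and surjective.}
Let $\tilde V$ be a resolution of $V$, with maps $p_1,p_2$ to $Y$. Since $Y$ is canonical and Gorenstein, we have
\[
K_{\tilde V}\sim p_1^*K_Y+R_1\sim p_2^*K_Y+R_2\sim p_1^*K_Y+p_2^*K_Y+R_0
\]
with effective integral divisors $R_l$. Here $R_1,R_2$ are the ramification divisors. For $R_0$, note that $V$ contains a very general point.
So $\tilde V$ is a fiber of a smooth family whose total space maps generically finitely to $Y^2$, and the map is \'etale at a point of $\tilde V$.
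The divisor $R_0$ is the restriction of the ramification divisor of this map.

We have $K_Z\sim\pi^*K_{Y^2}-E_1-E_2$, so (F2) shows that $K_{\tilde V}\cdot H^2$ is bounded above. Hence all $R_l\cdot H^2$ are bounded. By Step 1,
$p_{j*}R_l=0$ for all $j,l$. Pushing forward $p_1^*K_Y\sim R_2-R_0$ by $p_1$ gives $K_Y\equiv0$. This proves (1).

In case (2), purity of the branch locus and simple connectedness show that $p_1$ and $p_2$ are birational. So the graph of a birational
self-map of $Y$ passes through a very general point of $Y^2$. This is impossible, since $\mathrm{Bir}(Y)$ is countable: it acts on
$\mathrm{Pic}(Y)$ with finite kernel.
\end{proof}

The next proof uses Theorem \ref{thm.main} for threefolds in order to treat fourfolds. This is not circular, as Section \ref{sec4} does not depend on the present section.

\begin{thm}\label{thm.ab}
Let $X$ be a Calabi--Yau manifold of dimension $n\in\{3,4\}$. If $\lambda(L)>0$ and $\theta(L)>0$, then $L$ is ample.
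\end{thm}

\begin{proof}
By Lemma \ref{lem.cone}, it suffices to exclude $L^n=0$. So assume $L^n=0$, and take an integral class $M\ne0$ with $0\preceq M\preceq CL$.
It is small by the same lemma. For $n=3$ this contradicts Proposition \ref{prop.three}~(2). Let $n=4$.

\smallskip
\emph{Step 1. We have $\theta_0(L)=0$.}
Suppose that a prime divisor $D$ satisfies $D\preceq CL$. Then $D$ is small and $L^3\cdot D=0$. Let $f\colon Y\to D^\nu$ be the relative canonical
model of a resolution \cite{BCHM}. We omit pull-backs to $Y$ from the notation. By adjunction and the negativity lemma, $K_Y+B=D$, where $B\ge0$,
$-B$ is $f$-ample, and $f_*B$ is the conductor. By the cone theorem $K_Y+6L/\lambda(L)$ is nef. Hence $N=CL-B$ is nef for large $C$.
From $0\le L^2\cdot N=-L^2\cdot B\le0$ and $0\le L\cdot N\cdot B=-L\cdot N^2\le0$ we get
\[
L^2\cdot B=L\cdot N\cdot B=L\cdot B^2=0 .
\]

Let $S$ be a component of $B$. Then $L^2\cdot S=L\cdot N\cdot S=0$, and $L\cdot D\cdot S=0$ because $D$ is small. Thus $L\cdot B\cdot S=L\cdot K_Y\cdot S=0$.
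On a small $\Q$-factorialization this gives $L\cdot S^2\le0$, so $K_{S^\nu}\cdot L\le0$ by adjunction. Lemma \ref{lem.surf2} shows that $f(S)$ is not a surface.
Hence the conductor vanishes, and the hypersurface $D$ is normal.

If $f(B)$ contained curves, negative definiteness over a general hyperplane section would
show that $-f_*(B^2)$ is a positive combination of them. This contradicts $L\cdot B^2=0$. So $f(B)$ is finite, and $0\le N^3=-(-B)^2\cdot B$ forces $B=0$.

Therefore $D=Y$ is canonical. Proposition \ref{prop.three}~(1) gives $D|_D=K_D\equiv0$. So $D$ is nef, and $K_D\sim_\Q0$ by abundance for threefolds. The pair $(X,D)$ is plt by inversion of adjunction.
We apply \cite[Corollary 1.8]{DHP}: if $(X,D)$ is plt and $K_X+D$ is nef and $\Q$-linearly equivalent to an effective divisor with support $D$,
then pluricanonical sections on $D$ extend in divisible degrees. Thus $D$ is semiample, and it defines a fibration over a curve.
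A general fiber $F$ is a smooth threefold with $K_F\sim0$ and $L^3\cdot F=0$. This contradicts Theorem \ref{thm.main} in dimension three.

\smallskip
\emph{Step 2. A multiple of $M$ is effective.}
Fix $A$ ample. By Step 1 and \eqref{eq.usc}, Lemma \ref{lem.wall} applies to $Q_i=i(L+t_iA)$ and $B_i=iM$ when $t_i\to0$ fast enough. Hence $M$ is nef.

Let $h$ be a singular metric on $\cO_X(M)$ with semipositive curvature. Suppose that $h$ has positive generic Lelong number along a subvariety $W$ of dimension at least two.
The sheaves $\cO_X(mM+A_0)\otimes\mathcal I(h^{\otimes m})$ are globally generated for a fixed ample $A_0$ (see \cite{De}).
Since $M\preceq CL$, we obtain effective divisors $\Theta_t\equiv L+tA$ for all $t>0$, with $\mult_W\Theta_t\ge a>0$ and $a$ independent of $t$.
Their coefficients tend to zero with $t$, so $W$ is a surface. Lemma \ref{lem.mult} gives $L^2\cdot W=0$. For small $t$, the surface $W$ is an lc center of
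$(X,c_t\Theta_t)$ with $c_t\le2/a$. Letting $t\to0$ in (F2) gives $K_{W^\nu}\cdot L\le0$. This contradicts Lemma \ref{lem.surf2}.

By Skoda's lemma, all the ideals $\mathcal I(h^{\otimes m})$ therefore define subschemes of dimension at most one. A nef divisor on $X$ with such a metric has
$\kappa\ge0$, by \cite[Lemma 4.6]{LM}. So a multiple of $M$ is a nonzero effective divisor, which contradicts Step 1.
\end{proof}

\section{Non-vanishing for uniformly strictly nef divisors}\label{sec4}

Throughout this section, $X$ is a Calabi--Yau manifold of dimension $n$. The assumption $n\le4$ enters only in the last subsection.

\begin{defn}
An ample class $P$ with $1\le P^n\le2$ is \emph{$R$-large} if $\lambda(P)\ge R$ and $N\cdot P^{n-1}\ge R$ for every nonzero pseudoeffective integral class $N$.
\end{defn}

\subsection{Seshadri constants on projective bundles}
Let $\cS_m\subset H^0(Z,mH)$ be a graded linear series on a projective manifold $Z$ of dimension $d$, with $\dim\cS_m\sim(vm)^d$ for divisible $m$, where $v>0$.
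At a very general point $z$, let $\cG_m$ be the span of the initial forms of the members of $\cS_m$. It is a space of polynomials on $T_zZ$, with
$\dim\cG_m=\dim\cS_m$ and $\cG_m\cG_{m'}\subset\cG_{m+m'}$. For $\xi\in T_zZ$, let $\deg_\xi g$ be the largest $j$ with $\partial_\xi^jg\ne0$, and put
\[
\|\xi\|=\sup\{\deg_\xi g/m\mid m>0,\ 0\ne g\in\cG_m\}.
\]
Then $\|c\xi\|=\|\xi\|$ for $c\ne0$, and $\|\xi+\xi'\|\le\|\xi\|+\|\xi'\|$.

\begin{lem}\label{lem.norm}
Suppose that $T_Z$ is semistable of degree zero for a movable curve class $\gamma$. There are $C=C(d)$ and a saturated subsheaf $\cH\subsetneq T_Z$ such that
$\cH_z$ contains every $\xi$ with $\|\xi\|\le v/C$, and
\[
c_1(\cH)\cdot\gamma\ge-C\,(H\cdot\gamma)/v .
\]
It is invariant under all automorphisms of $Z$ that preserve the series.
\end{lem}

\begin{proof}
Let $\cH_s$ be the span of the vectors with $\|\xi\|\le s$. It is canonically defined at the geometric generic point, so it gives an invariant saturated subsheaf.
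For any basis $(\xi_j)$ we have $\dim\cG_m\le\prod(m\|\xi_j\|+1)$. Hence $\cH_s\ne T_Z$ for $s<v$. Put $K=2^{d+3}d(d+1)$. There is $s\ge K^{-d-1}v$ with
$\cH:=\cH_s=\cH_{Ks}\ne T_Z$. Vectors in $\cH_z$ satisfy $\|\xi\|\le ds$, and all others satisfy $\|\xi\|>Ks$.

Let $\cN=\cH^\perp\subset\Omega_Z$, and let $\cN/\cN'$ be its last Harder--Narasimhan quotient, of slope $-\beta\le0$. Then $c_1(\cH)\cdot\gamma=c_1(\cN)\cdot\gamma\ge-d\beta$.
Semistability of $\Omega_Z$ gives $\mu_{\max}(\cN')\le0$ and $\mu_{\max}(\Omega_Z/\cN)\le d\beta$.

Filter the trivial bundle $\cS_m\otimes\cO_Z$ by order of vanishing, then by the degree of the initial form along $\cN'^\perp$, and then by its degree along $\cH$.
Outside codimension two, the graded pieces embed in
\[
S^a\cN'\otimes S^b(\cN/\cN')\otimes S^c(\Omega_Z/\cN)\otimes\cO(mH).
\]
Let $r_{abc}$ be their ranks. Maximal slopes are additive in tensor products \cite[Theorem 4.2]{GKP}, so
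\[
0\le\sum r_{abc}\bigl(mH\cdot\gamma-(b+c)\beta+(d+1)c\beta\bigr).
\]
Only terms with $c\le dsm$ occur. Choose $\xi\in\cN'^\perp_z\setminus\cH_z$. For divisible $m$ there is $g\in\cG_{m/2}$ with $\deg_\xi g\ge Ksm/2$, and all nonzero elements of
$g\,\cG_{m/2}$ satisfy the same inequality. So for large $m$, the terms with $b+c\ge Ksm/2$ account for at least the fraction $2^{-d-1}$ of the total rank. Thus
\[
0\le H\cdot\gamma-\bigl(2^{-d-2}K-d(d+1)\bigr)s\beta ,
\]
and $\beta\le H\cdot\gamma/s$.
\end{proof}

We now use Notation \ref{nota}, where $\cE$ is either $\Omega_X$ or a line bundle. The line bundle is required to be nontrivial when $r=2$. Write $Z=Z_r$ and
$\bar\zeta=\zeta-c_1(\cW)/(re)$. Let $\gamma$ be the positive multiple of $\bar\zeta^{re-1}\cdot\Pi^{rn-1}$ with $N_j\cdot\gamma=N\cdot P^{n-1}$ for divisors $N$ on $X$.
Then $\bar\zeta\cdot\gamma=0$.

The bundles $\cW$ and $T_{X^r}$ are $\Pi$-semistable, and they remain semistable on a general complete intersection curve of large degree.
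Over such a curve, $\bar\zeta$ is nef, and so is $T_Z$ by the Euler sequence. Hence $\gamma$ is movable, and $T_Z$ is $\gamma$-semistable of degree zero.

\begin{lem}\label{lem.sub}
Let $P$ be $R$-large, and let $\cH\subsetneq T_Z$ be saturated with $c_1(\cH)\cdot\gamma>-R$. If $r=2$, suppose that $\cH$ is invariant under $\mathbb G_m$ and under the exchange of the factors.
Then the image of $\cH$ in the tangent bundle of each factor $X$ has rank at most one.
\end{lem}

\begin{proof}
Put $Y=(Z_1)^r$. Let $\mathcal A$ be $T_Z$ if $r=1$, and the quotient $T_{Z^\circ}/\mathbb G_m$ if $r=2$. It is a bundle on $Y$ with an exact sequence
\[
0\to\cV\to\mathcal A\to\pi^*T_{X^r}\to0 ,
\]
and $\cH$ gives a subsheaf of $\mathcal A$. The variety $Y$ is the bundle over $X^r$ associated with the homogeneous space $(\PP^{e-1})^r$ of $\mathrm{SL}_n^{\,r}$.
Call a bundle on $Y$ \emph{homogeneous} if it is associated with a homogeneous bundle on this space. Both $\cV$ and $\pi^*T_{X^r}$ are homogeneous.

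Let $\cK$ be a subsheaf of rank $k$ of a homogeneous bundle $\mathcal U$. Write $\det\cK^{-1}$ as a homogeneous line bundle twisted by a line bundle $N$ from $X^r$.
The inclusion gives a section of $\wedge^k\mathcal U\otimes\det\cK^{-1}$. Push it down to $X^r$ and apply (F5). We see that $N$ is pseudoeffective.
If $N$ is trivial, the section is invariant and vanishes nowhere, so $\cK$ is a homogeneous subbundle outside codimension two.

Apply this to $\cH\cap\cV$ and to the image of $\cH$. The $\gamma$-degrees of the two bundles $N$ add up to $-c_1(\cH)\cdot\gamma<R$. (The divisors in $Z\setminus Z^\circ$, if any, have
$\gamma$-degree zero.) Since $P$ is $R$-large, both bundles $N$ are trivial.

A homogeneous subbundle of $\pi^*T_{X^r}$ is a direct sum over the factors. Each summand is zero, the whole tangent bundle, or, when $\cE=\Omega_X$, the tautological line.
So if the lemma fails, symmetry shows that $\cH$ surjects onto $\pi^*T_{X^r}$. Then $\cH\cap\cV\ne\cV$, and the sequence splits after push-out to some irreducible homogeneous quotient of $\cV$.

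If $e=1$, this requires $r=2$ and $\cV=\cO$. The extension class is then the Atiyah class of $\cE_1\otimes\cE_2^{-1}$, which is nonzero.
If $\cE=\Omega_X$, then $\cV$ is a quotient of $\bigoplus_j(\pi^*T_X(1))_j$, so it has no trivial quotient. Its irreducible quotients are thus the bundles $T_{Z_1/X}$ of the factors.
We obtain a splitting of $T_{Z_1}\to\pi^*T_X$, that is, a holomorphic connection on $\PP(\Omega_X)$. By \cite{At} this gives $c_2(X)=0$.
Then a Ricci-flat metric on $X$ is flat, a contradiction.
\end{proof}

\begin{prop}\label{prop.bal}
Let $q\ge1$ with $q|\mu(\cE)|\le1$. Suppose that, for large divisible $m$,
\begin{equation}\label{eq.star}
h^0\bigl(S^k\cE\otimes\cO(mP)\bigr)\ge\frac{m^n}{2^{n+1}n!}\rk S^k\cE\qquad(0\le k\le4qm).
\end{equation}
If $P$ is $R$-large with $R\ge R(n,q)$, then on $Z_r$ we have
\[
\e(H_q)\ge s_r(q)/C\qquad\text{and}\qquad w(H_a)\le Cs_r(q)\quad(a\le q),
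\]
where $C$ depends only on $n$. In particular, taking $\cE=\cO_X$ and $r=q=1$, we get $\e(P)\ge1/C$.
\end{prop}

\begin{proof}
Put $s=s_r(q)$ and $d=\dim Z$, so that $1\le s\le q$ and $s^d=q^{re-1}$. Let $m_0H''$ be the mobile part of $|m_0H_{2q}|$ on the normalized blow-up $Z'$ of its base ideal, and put $H'=(H''+\Pi)/2$.
The spaces $\cS_m=H^0(Z',mH')$ form a subseries of $H^0(Z,mH_q)$, which is preserved by the symmetries in Lemma \ref{lem.sub}.
By \eqref{eq.star}, (F6) and Fujita approximation, $s^d/C\le H'^d\le Cs^d$ for large divisible $m_0$.

It suffices to prove $\e(H')\ge s/C$. Indeed, \eqref{eq.width} then gives $w(H')\le Cs$, and so $w(H_{2q})\le Cs$ as $m_0$ is arbitrary. For $0\le a\le q$ we use
$H_a+H_{4q-a}=2H_{2q}$, where $H_{4q-a}$ is big. For $a<0$ there are no sections, unless $re=1$; in that case only $a\ge0$ is asserted and used.

Let $\sigma>0$ be the infimum of $(H'^{\dim V}\cdot V)^{1/\dim V}$ over positive-dimensional subvarieties $V$ through a very general point. By (F3), $\e(H')\ge\sigma/d$.
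Assume that $\sigma/s$ is smaller than a suitable constant depending on $n$. Choose $V$ of dimension $k$ with $H'^k\cdot V\le(2\sigma)^k$. We may take a resolution $\tilde V$ to be a very general fiber of a smooth
family whose total space is generically finite over $Z'$. Seshadri constants do not drop under restriction, so \eqref{eq.width} gives $w(H'|_{\tilde V})\le C\sigma$.

The normal bundle of $\tilde V$ in the total space is trivial. So the leading term along $\tilde V$ of any $0\ne f\in\cS_m$ is a tuple of sections of $mH'|_{\tilde V}$. At a very general $z\in V$ we obtain
\[
\ord_zf\le\ord_Vf+C\sigma m .
\]
The initial form of $f$ at $z$ vanishes to order at least $\ord_Vf$ along $T_zV$. Hence $\|\xi\|\le C\sigma$ for $\xi\in T_zV$.
Since $H_q\cdot\gamma\le5$, Lemmas \ref{lem.norm} and \ref{lem.sub} show that $V$ projects to a point or a curve in each factor $X$.

Suppose that its $j$-th projection is a curve $\Gamma$. Then
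\[
R\sigma^{k-1}\le(P\cdot\Gamma)\,\sigma^{k-1}\le P_j\cdot H'^{k-1}\cdot V\le2(2\sigma)^k .
\]
As $\sigma\le q$, this is impossible for $R\ge R(n,q)$.

So $V$ lies in a fiber over $X^r$, and the family above restricts to a covering family of that fiber. On the fiber $\PP^{re-1}$, the members of $\cS_m$ are forms of degree $qm$.
A nonzero form has order at most $qm$ along $V$. Counting leading terms, the restriction of $\cS_m$ to the fiber has dimension at most $C(qm)^{re-1-k}(\sigma m)^k$.
This dimension is the rank of the subsheaf of $S^{qm}\cW\otimes\cO(m\Pi)$ generated by $\cS_m$. By (F6), $q^{re-1}\le Cq^{re-1-k}\sigma^k$.
Thus $\sigma\ge q/C\ge s/C$, contrary to our assumption.
\end{proof}

\subsection{The second Chern class}

\begin{thm}\label{thm.c2}
There are constants $R_0$ and $C_0$, depending only on $n$, such that every $R_0$-large class $P$ satisfies the following.
\begin{itemize}
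\item[(1)] $C_0^{-1}\le c_2(X)\cdot P^{n-2}\le C_0$.
\item[(2)] No integral class $M\ne0$ satisfies $-P\preceq C_0M\preceq P$.
\end{itemize}
\end{thm}

\begin{proof}
A small perturbation of $P$ changes all the quantities by factors close to one. So we may take $P$ rational and $R$-large, with $R$ large.

\smallskip
\emph{Step 1. The upper bound.}
By Proposition \ref{prop.bal}, $|mP|$ separates $2l$-jets at a general point, for some large $m,l$ with $m\le Cl$. Choose $U$ of dimension $h$ as in \eqref{eq.wr}.
Its Wronskian is a section of $hmP$. Each prime divisor has degree at least $R$, so it occurs in $\mathrm{div}(\Wr)$ with coefficient at most $2hm/R$.
Hence $\ord_x\Wr\le2hm/R$ for $x$ outside a closed set $\Sigma$ of codimension at least two.
Let $\delta_j$ be the corank of $U\to\cO_x/\mathfrak m_x^j$. It is nondecreasing in $j$, and \eqref{eq.wr} gives $\ord_x\Wr\ge\sum_{j\le2l}\delta_j$. Therefore
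\begin{equation}\label{eq.corank}
\delta_l\le Ch/R\qquad(x\notin\Sigma).
\end{equation}

Let $B$ be the normalization of a curve not contained in $\Sigma$. Suppose that $\mu_{\min}(\Omega_X|_B)=-\beta<0$. Let $\cQ$ be the last Harder--Narasimhan quotient and $\cK$ its kernel.
Then $\deg\cK=-\deg\cQ\ge\beta$. On $B\times X$, let $I$ be the ideal of the graph, and let $I'\subset I$ be the preimage of $\cK\subset I/I^2$. Consider the vector bundle
\[
\mathcal J=\mathrm{pr}_{B*}\Bigl(\mathrm{pr}_X^*\cO(mP)\otimes\cO\Big/\sum_{a+2b\ge l}I^aI'^b\Bigr).
\]
It has a filtration with quotients $S^a\cQ\otimes S^b\cK\otimes\cO(mP)$, for $a+2b<l$. So $\rk\mathcal J\ge h/C$ and $\mu_{\min}(\mathcal J)\ge-l\beta$.
The average exponent of a variable of $\cQ$ is asymptotic to $l/(n+1)$, and that of a variable of $\cK$ to half of this. For large $l$ we get
\[
\mu(\mathcal J)\le mP\cdot B-\frac{l\beta}{3(n+1)} .
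\]
On the other hand, $U$ generates a subsheaf of $\mathcal J$ of nonnegative degree, whose corank is bounded by \eqref{eq.corank}. Hence $\mu(\mathcal J)\ge-Cl\beta/R$.
For large $R$ we conclude that $\beta\le C\,P\cdot B$.

A general complete intersection surface $S$ meets $\Sigma$ in a finite set. So the twisted bundle $\Omega_X|_S\langle CP\rangle$ is nef, and the same holds for
$T_X=\wedge^{n-1}\Omega_X$ after increasing $C$. The inequality $(\zeta+CP)^{n+1}\ge0$ on $\PP(\Omega_X|_S)$ gives $c_2(X)\cdot P^{n-2}\le\binom{n+1}2C^2P^n$.

\smallskip
\emph{Step 2. Sections of symmetric powers.}
Put $\eta=c_2(X)\cdot P^{n-2}\ge0$, and fix $q$. We claim that, uniformly for $0\le k\le4qm$ and divisible $m$,
\begin{equation}\label{eq.sym}
\frac{h^0(S^k\Omega_X\otimes\cO(mP))}{\rk S^k\Omega_X}\ge\frac{m^nP^n}{n!}-C\eta\,k^2(m+k)^{n-2}-o(m^n).
\end{equation}
Fix a large very ample multiple $A=l_0P$ and a general flag $X=X_n\supset\dots\supset X_2=S$ cut out by members of $|A|$, with $\Omega_X|_S$ semistable.
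Let $\cV=S^k\Omega_X$ and $\psi_p(j)=(h^0-h^1)(X_p,\cV(jA))$. The restriction sequence gives $\psi_p(j)-\psi_p(j-1)\ge\psi_{p-1}(j)$, and $\psi_p(j)=0$ for $j\ll0$. Hence
\[
h^0(X,\cV(jA))\ge\sum_{i\le j}\binom{j-i+n-3}{n-3}\psi_2(i).
\]
By Step 1, Serre duality and Kodaira vanishing on $\PP(T_X|_S)$, we have $\psi_2(i)=0$ when $l_0i<-C(k+n)$. For the other $i\le j=m/l_0$, write $\psi_2=\chi-h^2$. Riemann--Roch gives
\[
\frac{\chi(S,\cV(iA))}{\rk\cV}=\frac{i^2A^n}2-\frac{k^2}{n(n+1)}\,c_2(X)\cdot A^{n-2}+o(m^2).
\]
Serre duality and (F6) give $h^2/\rk\cV\le\min(i,0)^2A^n/2+o(m^2)$. Therefore
\[
\psi_2(i)/\rk\cV\ge\max(i,0)^2A^n/2-k^2l_0^{n-2}\eta-o(m^2).
\]
Summing over $i$ proves \eqref{eq.sym}.

\smallskip
\emph{Step 3. The lower bound and assertion (2).}
Let $\cE$ be $\Omega_X$ or a nontrivial line bundle. Suppose that $q|\mu(\cE)|\le1$, that \eqref{eq.star} holds, and that $R\ge R(n,q)$. We have $K_{Z_1}=-n\zeta$ in the first case and
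$K_{Z_1}=0$ in the second. By Proposition \ref{prop.bal} for $r=1$, Proposition \ref{prop.two} applies with $w_0\le Cs_1(q)$ when $q$ is large.
Together with Proposition \ref{prop.bal} for $r=2$, it gives
\[
s_2(q)/C\le\e(H_q)\le Cs_1(q).
\]
Fix $q=q(n)$ so large that this is false, and then fix $R_0$.

If $\eta$ is small in terms of $n$ and $q$, then \eqref{eq.sym} gives \eqref{eq.star} for $\cE=\Omega_X$. This proves the lower bound.
If $-P\preceq8qM\preceq P$, then $q|\mu(M)|\le1$, and $P+aM\succeq P/2$ for $0\le a\le4q$. The normalized $h^0$ converges to the volume uniformly on this compact segment of big classes.
So \eqref{eq.star} holds for $\cE=\cO_X(M)$. This proves (2).
\end{proof}

\subsection{The case of $n\le4$}
From now on $n\in\{3,4\}$, and $\rho$ is the Picard number of $X$. Call a sequence of ample classes $Q_i$ \emph{sparse} if
\[
Q_i^n=1,\qquad\lambda(Q_i)\to\infty,\qquad\theta(Q_i)\to0 .
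\]
We use Siu's inequality: for ample $F$ and $G$, we have $F\preceq n\,(F\cdot G^{n-1}/G^n)\,G$.

\begin{lem}\label{lem.large}
If $(Q_i)$ is sparse, then $Q_i$ is $R_0$-large for $i\gg0$.
\end{lem}

\begin{proof}
Let $N_i\ne0$ be any pseudoeffective integral classes, and let $c_i$ be maximal with $c_iN_i\preceq Q_i$. Then $c_i\to0$. By Lemma \ref{lem.wall},
$F_i=c_iN_i+Q_i/(2n)$ is ample for large $i$. Siu's inequality and the maximality of $c_i$ give $nF_i\cdot Q_i^{n-1}\ge1$. Hence $N_i\cdot Q_i^{n-1}\ge1/(2nc_i)\to\infty$.
\end{proof}

The next lemma is the reason why no assumption on fibrations or contractions of $X$ is needed.

\begin{lem}\label{lem.sparse}
Suppose that there are ample classes $P_i$ with $\lambda(P_i)\to\infty$ and with $\theta(P_i)$ and $P_i^n$ bounded. Then there is a sparse sequence.
\end{lem}

\begin{proof}
Call a sequence of classes $B_i$, indexed by a subsequence, \emph{admissible} if $B_i\succeq P_i$ and $\theta(B_i)$ is bounded.

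\smallskip
\emph{Step 1. Some admissible sequence has unbounded volume.}
Suppose not. Consider admissible sequences $(B_i)$ together with integral classes $0\preceq N_i\preceq CB_i$. Let $\Phi_i$ be the smallest face of the pseudoeffective cone containing $N_i$.
Choose these data so that $\dim\Phi_i$ is constant and as large as possible. By (F4), $N_i$ is not big for large $i$. Hence $\Phi_i$ contains no big class.

Let $\ell_i$ be the centroid of the compact convex set of linear forms that are nonnegative on the pseudoeffective cone and equal to one on $B_i$. This set has dimension $\rho-1$.
A nonnegative affine function on it is at most $\rho$ times its value at the centroid. So $x\preceq\rho\,\ell_i(x)B_i$ for all $x\succeq0$.
Let $D_i$ maximize $\ell_i$ on $\{D\in\Phi_i\mid D\preceq B_i\}$, and put
\[
B_i(k)=B_i+k(B_i-D_i)\succeq B_i\qquad(k\ge0).
\]
Suppose that $N\in\Phi_i$ is integral and nonzero, and that $cN\preceq B_i(k)$. Then $(cN+kD_i)/(k+1)\preceq B_i$, so $\ell_i(cN)\le\ell_i(D_i)\le1$.
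Thus $cN\preceq\rho B_i$ and $c\le\rho\,\theta(B_i)$.

Define $\theta'_i(k)$ like $\theta(B_i(k))$, using only classes $N\notin\Phi_i$. It is continuous in $k$. We have $\theta_i'(0)\to0$, since otherwise adding such a class to $N_i$ would enlarge $\Phi_i$.
Suppose that $\theta_i'(k_i)=1$ for infinitely many $i$ and some $k_i$. Then $(B_i(k_i))$ is admissible by the previous paragraph, and again we can enlarge $\Phi_i$. So for large $i$,
\[
\theta(B_i(k))\le\max\{1,\rho\,\theta(B_i)\}\qquad\text{for all }k\ge0 .
\]
In particular $\theta(B_i-D_i)=0$. The divisorial Zariski decomposition of $B_i-D_i$ thus has no negative part, so $B_i-D_i$ lies in the closed movable cone. It is nonzero because $D_i$ is not big.
For a class $G$ in the closed movable cone, passing to mobile parts on resolutions gives $\vol(P_i+kG)\ge nk\,P_i^{n-1}\cdot G$.
Hence $\vol(B_i(k))\to\infty$ as $k\to\infty$. This gives an admissible sequence of unbounded volume after all.

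\smallskip
\emph{Step 2. Return to the ample cone.}
Take an admissible sequence whose volumes tend to infinity. Moving along the segment from $P_i$ to $B_i$, we arrange that $\vol(B_i)\to\infty$ so slowly that
$\vol(B_i)^{1/n}=o(\lambda(P_i))$. Divide $B_i$ and $P_i$ by $\vol(B_i)^{1/n}$. We then have
\[
\vol(B_i)=1,\qquad\theta(B_i)\to0,\qquad B_i\succeq P_i,\qquad\lambda(P_i)\to\infty .
\]
Let $\tau_i\ge0$ be minimal with $B_i+\tau_iP_i$ nef. Suppose that $\tau_i>1$ along a subsequence. Then $Q'_i=B_i/\tau_i+2P_i$ is ample, with $\lambda(Q_i')\ge\lambda(P_i)$ and $Q_i'\preceq3B_i$.
By Lemma \ref{lem.wall}, $B_i/\tau_i+Q_i'/4$ is ample for large $i$. This class is a multiple of $B_i+\frac25\tau_iP_i$, which contradicts the choice of $\tau_i$.

So $B_i+P_i$ is nef for large $i$. The ample classes $B_i+2P_i$ lie between $B_i$ and $3B_i$. Normalized to volume one, they form a sparse sequence.
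\end{proof}

\begin{thm}\label{thm.nv}
There is a constant $C_X$ such that $\lambda(L)\le C_X(\theta(L)+(L^n)^{1/n})$ for every nef class $L$ on $X$.
\end{thm}

\begin{proof}
By \eqref{eq.usc}, it suffices to treat ample classes. If the inequality fails for them, Lemma \ref{lem.sparse} gives a sparse sequence $(Q_i)$.

By John's theorem there are isomorphisms $\phi_i\colon\R^\rho\to N^1(X)_\R$ such that the preimage of $\{x\mid-Q_i\preceq x\preceq Q_i\}$ lies between the balls of radii $1$ and $\sqrt\rho$.
After passing to a subsequence, $\phi_i^{-1}(Q_i)$ converges to a vector $u$, and the preimages $\mathcal C_i$ of the pseudoeffective cone converge to a closed convex cone $\mathcal C$.
Its interior $\mathcal C^\circ$ contains $u$, and each compact subset of $\mathcal C^\circ$ lies in $\mathcal C_i$ for large $i$. The cone $\mathcal C$ contains no line.
Indeed, if $\pm x\in\mathcal C$, then $u\pm kx\in\mathcal C^\circ$ for all $k$, which forces $k|x|\le\sqrt\rho$.

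Let $x\in\mathcal C^\circ$ and $x_i=\phi_i(x)$. For some $c>0$ and large $i$ we have $2cQ_i\preceq x_i\preceq Q_i/c$. By Lemma \ref{lem.wall}, $x_i-cQ_i$ is ample for large $i$.
So the classes $x_i$, normalized to volume one, form a sparse sequence. Consider the forms $g_i(x)=c_2(X)\cdot\phi_i(x)^{n-2}$ on $\R^\rho$.
Lemma \ref{lem.large} and Theorem \ref{thm.c2}~(1) give
\begin{equation}\label{eq.two}
C_0^{-1}(x_i^n)^{(n-2)/n}\le g_i(x)\le C_0\,(x_i^n)^{(n-2)/n}\qquad(i\gg0).
\end{equation}
Thus the $g_i$ are pointwise bounded on an open set. After passing to a subsequence, they converge to a form $g$ of degree $n-2$, which is positive on $\mathcal C^\circ$.

We claim that $g$ vanishes on the boundary of $\mathcal C$. Let $x$ range over a bounded subset of $\mathcal C^\circ$. Then $x_i^{n-1}\cdot Q_i\le C$ for large $i$, with $C$ independent of $x$.
Siu's inequality gives $x_i\succeq(x_i^n/nC)\,Q_i$. By \eqref{eq.two}, $x-c'g(x)^{n/(n-2)}u\in\mathcal C$, with $c'>0$ independent of $x$.
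This relation persists when $x$ tends to a boundary point, and there it forces $g(x)=0$.

Hence $\mathcal C^\circ$ is a connected component of $\{g>0\}$. Since it contains no line, $g$ is not invariant under translation along any line.
So $g$ is a nondegenerate quadratic form if $n=4$. If $n=3$, then $\rho=1$ and $g$ is a nonzero linear form.
Each $g_i$ is the pull-back under $\phi_i$ of one fixed form on $N^1(X)_\R$. Comparing discriminants, we see that $|\det\phi_i|$ converges to a positive number.

Let $\Lambda_i\subset\R^\rho$ be the preimage of the lattice of integral classes. We have just shown that the covolumes of the $\Lambda_i$ are bounded.
By Theorem \ref{thm.c2}~(2), their nonzero vectors have length at least $1/C_0$. By Minkowski's second theorem, their covering radii are bounded.
So a fixed large closed ball in $\mathcal C^\circ$ contains a point of each $\Lambda_i$. For large $i$ this gives integral classes $N_i\ne0$ with $0\preceq N_i\preceq CQ_i$, contradicting $\theta(Q_i)\to0$.
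\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} and Corollary \ref{cor.main}]
An ample class is a positive combination of ample Cartier divisors, so it is uniformly strictly nef. Conversely, let $\lambda(L)>0$. After a finite \'etale cover,
$X$ is a product of an abelian variety, hyperk\"ahler manifolds (including K3 surfaces) and Calabi--Yau manifolds. All factors but one are simply connected, so $L$ is a sum of
pull-backs of classes on the factors. These classes are uniformly strictly nef. Proposition \ref{prop.red} treats the abelian and hyperk\"ahler factors.
On a Calabi--Yau factor, either $L$ is big or Theorem \ref{thm.nv} applies, and in both cases $\theta(L)>0$. Theorem \ref{thm.ab} then shows that $L$ is ample.
This proves the statement first for threefolds, and then for fourfolds and the products in Corollary \ref{cor.main}.
\end{proof}

\begin{rem}\label{rem.cone}
Suppose that the $\mathrm{Aut}(X)$-translates of a cone spanned by finitely many semiample divisors $D_j$ cover the ample cone, as the cone conjecture and semiampleness predict.
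Write a translate of an ample class $P$ as $\sum a_jD_j$, numbered so that $a_1\ge a_2\ge\cdots$. Let $k$ be minimal with $D_1+\dots+D_k$ big.
A curve on which $D_1,\dots,D_{k-1}$ are trivial can be chosen from a finite list, so $\lambda(P)\le Ca_k\le C(P^n)^{1/n}$. With Lemma \ref{lem.cone}, this implies Conjecture \ref{conj.real} for $X$.
\end{rem}

\begin{rem}\label{rem.five}
The assumption $n\le4$ is used in three places. In Lemma \ref{lem.wall}, an exceptional locus is a divisor, a surface or a curve. In Theorem \ref{thm.ab}, a prime divisor has dimension at most three.
In Theorem \ref{thm.nv}, the form defined by $c_2(X)$ has degree at most two. In higher dimensions we do not know how to exclude a flopping locus that is fibered over, say, an abelian surface of very small volume
whose curves all have large degree.
\end{rem}

\end{document}
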